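# Products of partial subgroups in discrete localities

Claude

*Autonomous unpublished manuscript*

## Introduction

Two subgroups of a group have a subgroup as their product precisely when they permute, and a normal subgroup permutes with every subgroup. The second isomorphism theorem and the Jordan–Hölder theorem both rest on these facts. Localities, introduced by Chermak [Ch1] and extended to the infinite case by Chermak and Gonzalez [CG], are meant to carry the $p$-local structure of finite groups, linear groups and exotic fusion systems, and one would like to have the same facts for them. The difficulty is that the product $\Pi$ in a locality $(\mathcal L,\Delta,S)$ is defined only on a set $\mathbf D$ of words. A word may leave $\mathbf D$ when a letter $g$ is replaced by a pair $(h,k)$ with $hk=g$, so the usual rearrangement of factors cannot begin.

Whether a word $w$ lies in $\mathbf D$ is decided by the group $S_w$ of elements of $S$ which stay in $S$ under successive conjugation by the letters of $w$. Call $w\in\mathbf D$ *tight* if $S_w=S_{\Pi(w)}$. A tight word can always be substituted for its product, so the problem is to find tight factorizations.

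For two partial normal subgroups of a finite locality this was done by Chermak in a special case [Ch2, 5.1] and by Henke in general [He1]. Theorems 7.7 and 7.8 of [CG] extend Henke's result to discrete localities. For finite localities Henke later treated $\mathcal N\mathcal K$ with $\mathcal N\trianglelefteq\mathcal L$ and $\mathcal K\trianglelefteq N_{\mathcal L}(S\cap\mathcal N)$ [He2, Theorem 1]. Further products have been constructed in finite *regular* localities by Henke [He2, Theorem 2] and by Grazian and Henke [GH]. A general second isomorphism theorem is judged to be out of reach in [CG, 5.8]: the image of a partial subgroup $\mathcal K$ in $\mathcal L/\mathcal N$ might not be a partial subgroup, and $\mathcal K/(\mathcal K\cap\mathcal N)$ might not be defined.

We show that normality of the factors is not needed. Call a partial subgroup *admissible* if it is generated by an $S$-invariant partial subgroup together with some elements of $N_{\mathcal L}(S)$. Every partial subgroup containing $S$ is admissible, as is each of its partial normal subgroups, and so is every subgroup of $N_{\mathcal L}(S)$. For admissible $\mathcal H$ and $\mathcal K$ in a discrete locality, the main results (Theorems 4.1 and 5.5) are as follows.

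**(A)** Every element of $\mathcal H\mathcal K$ has a tight factorization $hk$. The set $\mathcal H\mathcal K$ is a partial subgroup if and only if $\mathcal H\mathcal K=\mathcal K\mathcal H$.

**(B)** If $\mathcal N\trianglelefteq\mathcal L$ then $\mathcal N\mathcal K=\mathcal K\mathcal N$ is a partial subgroup, the quotient $\mathcal K/(\mathcal K\cap\mathcal N)$ exists, and
$$\mathcal K/(\mathcal K\cap\mathcal N)\cong\mathcal N\mathcal K/\mathcal N .$$
Multiplication by $\mathcal N$ preserves normality between admissible partial subgroups.

Theorems 4.1, 4.2 and 5.5 contain the product theorems of [CG] and [He1], and Theorem 1 of [He2]. They also yield a Jordan–Hölder theorem (6.2). We do not attempt to recover the finer conclusions of [He2] and [GH] that are special to regular localities.

The hypotheses on $\mathcal L$ are weakened as well. We prove (A) and (B) for all pre-localities *of Sylow type* (2.1), where no countability, local finiteness or bound on dimension is assumed. Appendix A shows that this class includes pre-localities built from algebraic groups in characteristic $0$. It also shows that the results fail, in a locality with 60 elements, for a partial subnormal subgroup normalized by a subgroup of index 2 in $S$.

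The key step is Theorem 3.4, which removes normality from Stellmacher's splitting lemma [CG, 4.11]. Its maximal elements are a one-sided form of Chermak's $\uparrow$-maximal elements, and its proof is modelled on Newman's confluence argument [Ne]. The idea of correcting a factorization by an element of the intersection of the factors, found by Sylow's theorem, appears for finite groups in [He3, §2.2]. Henke also considers $S$-invariant subnormal subgroups of finite groups there. Condition (S3) below adapts the strong pronormality of Vdovin and Revin [VR].

Maps act on the right, and $P<Q$ denotes proper inclusion.

## Section 1: Pre-localities and tight words

We recall the definitions from [CG]. A *partial group* is a non-empty set $\mathcal L$ with an involution $g\mapsto g^{-1}$, a set $\mathbf D$ of words in $\mathcal L$, and a map $\Pi:\mathbf D\to\mathcal L$, subject to the following rules.

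1. Words of length 1 lie in $\mathbf D$ and are fixed by $\Pi$. If $u\circ v\in\mathbf D$ then $u,v\in\mathbf D$.
2. If $u\circ v\circ w\in\mathbf D$ then $u\circ(\Pi(v))\circ w$ lies in $\mathbf D$ and has the same product.
3. If $w\in\mathbf D$ then $w^{-1}\circ w$ lies in $\mathbf D$ and has product $\mathbf 1=\Pi(\emptyset)$.

A *partial subgroup* is a non-empty subset closed under inversion and $\Pi$. It is a *subgroup* if all words in it lie in $\mathbf D$. It is *normal* if it is closed under all defined conjugations $x^g=\Pi(g^{-1},x,g)$. We write $\langle X\rangle$ for the partial subgroup generated by $X$, and $XY$ for the set of defined products $xy$ with $x\in X$ and $y\in Y$. A *homomorphism* maps domain into domain and commutes with the products.

A *pre-locality* $(\mathcal L,\Delta,S)$ is a partial group with a subgroup $S$ and a set $\Delta\ni S$ of subgroups of $S$, satisfying two conditions. First, $(g_1,\dots,g_n)\in\mathbf D$ if and only if there are $P_0,\dots,P_n\in\Delta$ with $P_{i-1}^{g_i}=P_i$ for all $i$. The word is then said to be in $\mathbf D$ *via* $P_0$. Second, if $P\in\Delta$ and $P^g$ is a subgroup of $S$, then all overgroups of $P^g$ in $S$ lie in $\Delta$.

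Fix a pre-locality. The following facts are taken from [CG, 1.6, 2.3, 2.7, 2.8, 2.10, 2.18].

**Lemma 1.1.**

(a) *Each $S_w$ is a subgroup of $S$, and $w\in\mathbf D$ if and only if $S_w\in\Delta$.*

(b) *Conjugation by $g$ is an isomorphism $S_g\to S_{g^{-1}}$. If $w\in\mathbf D$ then $S_w\le S_{\Pi(w)}$, and conjugation by $\Pi(w)$ agrees on $S_w$ with successive conjugation by the letters of $w$.*

(c) *$N_{\mathcal L}(Q)$ is a partial subgroup for $Q\le S$, and a subgroup for $Q\in\Delta$. If $Q\in\Delta$ and $Q\le S_g$, then conjugation by $g$ is an isomorphism $N_{\mathcal L}(Q)\to N_{\mathcal L}(Q^g)$, inverse to conjugation by $g^{-1}$. If $(g,h)\in\mathbf D$ via $Q$, then $a^{gh}=(a^g)^h$ for $a\in N_{\mathcal L}(Q)$.*

(d) *If $w\in\mathbf D$ and $x,y\in N_{\mathcal L}(S)$ then $(x)\circ w\circ(y)\in\mathbf D$. The group $N_{\mathcal L}(S)$ acts on $\mathcal L$ by conjugation.*

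The action in (d) is by automorphisms. Indeed, if $(g_1,\dots,g_n)\in\mathbf D$ via $Q$, then $(x^{-1},g_1,x,\dots,x^{-1},g_n,x)\in\mathbf D$ via $Q^x$.

**Lemma 1.2.** *Let $(g,h)\in\mathbf D$, and set $f=gh$ and $Q=S_{(g,h)}$.*

(a) *$h=g^{-1}f$ and $g=fh^{-1}$. Hence a partial subgroup containing two of $f,g,h$ contains the third.*

(b) *$Q=S_g\cap S_f$. Hence $(g,h)$ is tight if and only if $S_f\le S_g$.*

(c) *If $a\in N_{S_f}(Q)$ then $a^g\in\langle S,h\rangle$.*

(d) *For $x\in N_{\mathcal L}(S)$ the words $(g,x)$ and $(x,g)$ are tight, $S_{gx}=S_g$, and $S_{xg}=(S_g)^{x^{-1}}$.*

*Proof.* The words $(g^{-1},g,h)$ and $(g,h,h^{-1})$ are in $\mathbf D$ by the axioms, which gives (a). By 1.1(b), $Q\le S_g\cap S_f$. Conversely, if $a\in S_g\cap S_f$ then $a^g\in S_{(g^{-1},f)}\le S_h$. This gives (b). In (c) we have $a^g=(a^f)^{h^{-1}}$ by 1.1(c), and $a^f\in S$. Finally, $S_g\le S_{gx}\le S_{(gx)x^{-1}}=S_g$, while $S_{xg}=S_{(x,g)}$ by (b). ∎

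**Lemma 1.3 (Substitution).** *Let $u\circ v\circ w$ and $v'$ be in $\mathbf D$, with $\Pi(v')=\Pi(v)$. Assume that $S_v\le S_{v'}$, as is the case if $v'$ is tight. Then $S_{u\circ v\circ w}\le S_{u\circ v'\circ w}$. In particular $u\circ v'\circ w\in\mathbf D$, and the two words have the same product.*

*Proof.* By 1.1(b), successive conjugation by $v$ and by $v'$ agree on $S_v$. This gives the inclusion. Now apply 1.1(a) and the second axiom. ∎

**Lemma 1.4.** *Let $X\le N_{\mathcal L}(S)$ and let $\mathcal H$ be an $X$-invariant partial subgroup. Then $\mathcal HX=X\mathcal H$ is a partial subgroup, and $hx\mapsto(\mathcal H\cap X)x$ is a homomorphism $\mathcal HX\to X/(\mathcal H\cap X)$ with kernel $\mathcal H$.*

*Proof.* We have $xh=h^{x^{-1}}x$, so $\mathcal HX=X\mathcal H$, and this set is closed under inversion. By 1.2(d) and 1.3, a word $(h_1x_1,\dots,h_nx_n)\in\mathbf D$ can be rewritten as a word $(h_1',\dots,h_n',x_1,\dots,x_n)\in\mathbf D$ with $h_i'\in\mathcal H$ and with the same product. If $hx=h'x'$ then $x{x'}^{-1}\in\mathcal H$ by 1.2(a). The assertions follow. ∎

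**Definition 1.5.** A partial subgroup is *admissible* if it is generated by an $S$-invariant partial subgroup and a subset of $N_{\mathcal L}(S)$.

Any family of admissible partial subgroups generates an admissible partial subgroup.

**Lemma 1.6.** *Let $\mathcal H$ be admissible, and set $\mathcal H_0=\bigcap_{s\in S}\mathcal H^s$ and $X=\mathcal H\cap N_{\mathcal L}(S)$. Then $\mathcal H=\mathcal H_0X=X\mathcal H_0$.*

*Proof.* Since $\mathcal H_0$ is the largest $S$-invariant partial subgroup of $\mathcal H$, it is $X$-invariant. By 1.4, $\mathcal H_0X$ is a partial subgroup of $\mathcal H$, and it contains the given generators. ∎

## Section 2: Pre-localities of Sylow type

**Definition 2.1.** A pre-locality is *of Sylow type* if the following hold.

(S1) $S$ is locally nilpotent, and $S_w<N_X(S_w)$ whenever $w\in\mathbf D$ and $S_w<X\le S$.

(S2) The set $\{S_w\mid w\in\mathbf D\}$ satisfies the ascending chain condition.

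(S3) Let $g\in\mathcal L$, let $Q\in\Delta$ with $Q\le S_g$, and let $P\le N_S(Q)$ be finitely generated. Then there is $z\in\langle S,P^g\rangle$ with $Q^g\le S_z$ and $(P^g)^z\le S$.

These conditions pass to $(\mathcal E,\Delta,S)$ for every partial subgroup $\mathcal E$ containing $S$.

For $X\le S$, let $X^\star$ be the intersection of all the groups $S_w$ containing $X$, where $w$ ranges over all words. Let $\Omega$ be the poset of all $X^\star$. The pre-locality is *finite-dimensional* if chains in $\Omega$ have bounded length, and then $\dim X$ is the height of $X^\star$ in $\Omega$. A *discrete locality* is a finite-dimensional pre-locality in which $S$ is a maximal $p$-subgroup and all subgroups are countable and locally finite.

Suppose that $\mathcal L$ is finite-dimensional. By [CG, 2.13 and 2.15], if $X\le S_g$ then $(X^\star)^g=(X^g)^\star$ and $\dim X^g=\dim X$. In particular $N_{\mathcal L}(X)\subseteq N_{\mathcal L}(X^\star)$. If $X\le Y$ have equal dimension then $X^\star=Y^\star$. It follows that a finitely generated subgroup $F\le X$ of largest dimension satisfies $F^\star=X^\star$.

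The proof of the next result follows the pattern of [CG, 3.2 and 3.8].

**Proposition 2.2.** *Let $\mathcal L$ be finite-dimensional, with $S$ locally nilpotent. Suppose that there is a subset $\mathcal U$ of $\mathcal L$ with the following properties.*

(1) *If $Q\in\Delta$ and $u\in\mathcal U\cap N_{\mathcal L}(Q)$, then $\langle u\rangle\subseteq\mathcal U$, and $u^g\in\mathcal U$ whenever $Q\le S_g$.*

(2) *$\mathcal U\cap N_{\mathcal L}(S)=S$.*

(3) *Let $Q\in\Delta\cap\Omega$ and $R=N_S(Q)\le X\le N_{\mathcal L}(Q)$, with $\mathcal U\cap N_X(R)=R$. Then every finitely generated subgroup of $X$ contained in $\mathcal U$ is conjugate in $X$ to a subgroup of $R$.*

*Then $\mathcal L$ is of Sylow type.*

*Proof.* Condition (S2) is clear. For (S1), let $Q=S_w<X\le S$. Choose a finitely generated $F\le Q$ with $F^\star=Q$, and choose $x\in X\setminus Q$. The group $Y=\langle F,x\rangle$ is nilpotent, so some element of $Y\setminus Q$ normalizes $Y\cap Q$. That element normalizes $(Y\cap Q)^\star=Q$.

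Let $\mathcal E$ be a partial subgroup containing $S$. We prove:

(∗) If $Q\in\Delta$ and $A\subseteq\mathcal U$ is a finitely generated subgroup of $N_{\mathcal E}(Q)$, then there is $z\in\mathcal E$ with $Q\le S_z$ and $A^z\le S$.

Condition (S3) follows on applying (∗) to $\langle S,P^g\rangle$, $Q^g$ and $P^g$.

We use downward induction on $\dim Q$, and may assume $Q=Q^\star$. If $Q=S$, then (2) applies. Otherwise choose $e\in\mathcal E$ with $Q\le S_e$ so that $\dim N_S(Q^e)$ is as large as possible. By 1.1(c) we may replace $(Q,A)$ by $(Q^e,A^e)$. Set $R=N_S(Q)$ and $X=N_{\mathcal E}(Q)$. Then $\dim R>\dim Q$, by the argument for (S1).

Let $y\in\mathcal U\cap N_X(R)$. Induction gives $z\in\mathcal E$ with $R\le S_z$ and $y^z\in S$. Now $R^z\le N_S(Q^z)$, and these groups have equal dimension by the choice of $e$. Hence
$$y^z\in N_S(Q^z)\le(R^z)^\star\le S_{z^{-1}}.$$
Thus $y\in S\cap X=R$. So (3) applies to $X$, and it yields (∗). ∎

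**Theorem 2.3.** *Let $(\mathcal L,\Delta,S)$ be a finite-dimensional pre-locality. Suppose that $S$ is a maximal $p$-subgroup of some $\mathcal M\trianglelefteq\mathcal L$ whose subgroups are locally finite. Then $\mathcal L$ is of Sylow type. In particular, every discrete locality is of Sylow type.*

*Proof.* The locally finite $p$-group $S$ is locally nilpotent. Let $\mathcal U$ be the union of the $p$-subgroups of $\mathcal M$. Then 2.2(1) follows from 1.1(c), and 2.2(2) from the maximality of $S$.

Let $Q,R,X$ be as in 2.2(3), and let $A\subseteq\mathcal U$ be a finitely generated subgroup of $X$. Choose a finite $F\le R$ with $F^\star=R^\star$. Then $Y=\langle F,A\rangle\le X\cap\mathcal M$ is finite. A $p$-element of $N_Y(Y\cap R)$ normalizes $(Y\cap R)^\star=R^\star$. It therefore normalizes $R=N_{R^\star}(Q)$, and so lies in $R$. Thus $Y\cap R$ is a Sylow $p$-subgroup of $Y$, and it contains a $Y$-conjugate of $A$. ∎

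Following [GH], a *kernel* is a partial normal subgroup $\mathcal M$ such that $P\cap\mathcal M\in\Delta$ for all $P\in\Delta$.

**Corollary 2.4.** *Let $\mathcal M$ be a kernel of a discrete locality, and set $T=S\cap\mathcal M$ and $\Gamma=\{P\in\Delta\mid P\le T\}$. Then $(\mathcal L,\Gamma,T)$ is a pre-locality of Sylow type.*

*Proof.* Normality gives $T_w=T\cap S_w$ for every word $w$. Hence $(\mathcal L,\Gamma,T)$ is a pre-locality. Each member $Y$ of its poset satisfies $Y=T\cap Y^\star$, so it is finite-dimensional. By [CG, 4.1(c)], $T$ is a maximal $p$-subgroup of $\mathcal M$. Now apply 2.3. ∎

Thus admissibility in (A) and (B) may be taken relative to $T$. If $\mathcal L$ is a group and $\Delta$ consists of all subgroups of $S$, one can take $T=1$, and every subgroup is then admissible.

*From here to the end of Section 6, $(\mathcal L,\Delta,S)$ is of Sylow type.*

**Lemma 2.5.** *Let $\mathcal H$ and $\mathcal K$ be $S$-invariant partial subgroups, let $g\in\mathcal L$, and let $Q\in\Delta$ with $Q\le S_g$.*

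(a) *If $P\le N_S(Q)$ is finitely generated and $P^g\subseteq\mathcal HS$, then $QP\le S_e$ for some $e\in g\mathcal H$.*

(b) *If $a\in N_S(Q)$ and $a^g\in\mathcal HS\cap\mathcal KS$, then $a^g\in(\mathcal H\cap\mathcal K)S$.*

*Proof.* (a) The element $z$ given by (S3) lies in $\mathcal HS$, by 1.4. Write $z=hs$. Then $Q^g\le S_h$ and $(P^g)^h\le S$, so $e=gh$ is as required.

(b) Set $b=a^g$, $\mathcal E=\langle S,b\rangle$ and $\overline S=S/(S\cap\mathcal H)(S\cap\mathcal K)$. Since $\mathcal E\subseteq\mathcal HS\cap\mathcal KS$, Lemma 1.4 gives homomorphisms $\alpha,\beta:\mathcal E\to\overline S$, coming from $\mathcal H$ and $\mathcal K$ respectively. Both restrict to the natural map on $S$.

Set $c=(b\alpha)(b\beta)^{-1}$, and let $W$ be the normal closure of $c$ in $\overline S$. Modulo $W$, the maps $\alpha$ and $\beta$ agree on $S$ and on $b$, and hence on $\mathcal E$. By (S3) there is $z\in\mathcal E$ with $b^z\in S$, so
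$$(b\alpha)^{z\alpha}=(b^z)\alpha=(b^z)\beta=(b\beta)^{z\beta}.$$
Modulo $[W,\overline S]$, the elements $z\alpha$ and $z\beta$ differ by a central element. Therefore $c\in[W,\overline S]$.

This relation involves only finitely many elements of $\overline S$. So there is a finitely generated $F\le\overline S$ containing $c$, such that the normal closure $V$ of $c$ in $F$ satisfies $V=[V,F]$. As $F$ is nilpotent, $c=1$.

Write $b=hs=kt$ with $h\in\mathcal H$, $k\in\mathcal K$ and $s,t\in S$. Since $c=1$, we have $t=vus$ with $u\in S\cap\mathcal H$ and $v\in S\cap\mathcal K$. Then $b(us)^{-1}=hu^{-1}=kv$ lies in $\mathcal H\cap\mathcal K$. ∎

## Section 3: Cosets and the splitting lemma

Fix an $S$-invariant partial subgroup $\mathcal H$. A *coset* of $\mathcal H$ is a set $f\mathcal H$ with $f\in\mathcal L$. Write $f\sim g$ if $g\in f\mathcal H$. This relation is reflexive and symmetric, but need not be transitive. If $f\sim g$, then $S_f\cap S_g=S_w$ for some $w\in\mathbf D$, by 1.2(b).

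**Lemma 3.1.** *If $e\sim f\sim g$ and $S_e\cap S_f\cap S_g\in\Delta$, then $e\sim g$.*

*Proof.* Write $f=eh$ and $g=fh'$ with $h,h'\in\mathcal H$. By 1.2(b), $(e,h,h')\in\mathbf D$ via the given intersection. So $g=e(hh')$. ∎

**Definition 3.2.** An element $f$ is *$\mathcal H$-maximal* if there is no $g\sim f$ with $S_f<S_g$.

Every coset $g\mathcal H$ contains an $\mathcal H$-maximal element. Indeed, by (S2) we may choose $f\sim g$ with $S_g\le S_f$ and with $S_f$ maximal, and 3.1 then applies.

**Lemma 3.3.** *An element $f$ is $\mathcal H$-maximal if and only if every $a\in N_S(S_f)$ with $a^f\in\mathcal HS$ lies in $S_f$.*

*Proof.* If such an $a$ lies outside $S_f$, then 2.5(a) gives $e\sim f$ with $S_f\langle a\rangle\le S_e$. Conversely, suppose that $g\sim f$ and $S_f<S_g$. By (S1) there is $a\in N_{S_g}(S_f)\setminus S_f$, and $a^f\in\mathcal HS$ by 1.2(c). ∎

**Theorem 3.4 (Splitting Lemma).** *Let $f$ be $\mathcal H$-maximal. Then $S_g\le S_f$ for all $g\in f\mathcal H$. Equivalently, every word $(f,h)\in\mathbf D$ with $h\in\mathcal H$ is tight.*

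*Proof.* Suppose not. By (S2), choose $g\in f\mathcal H$ with $S_g\not\le S_f$ so that $Q=S_f\cap S_g$ is maximal. Then $Q<S_g$. Also $Q<S_f$, because $f$ is $\mathcal H$-maximal. By (S1) there are elements
$$a\in N_{S_f}(Q)\setminus Q,\qquad b\in N_{S_g}(Q)\setminus Q .$$
Here $a^f\in S$, and $b^f\in\mathcal HS$ by 1.2(c). Thus $\langle a,b\rangle^f\subseteq\mathcal HS$, and 2.5(a) gives $e\in f\mathcal H$ with $Q\langle a,b\rangle\le S_e$.

Now $S_f\cap S_e\ge Q\langle a\rangle>Q$, so the choice of $g$ forces $S_e\le S_f$. But then $b\in S_f\cap S_g=Q$, a contradiction. The second formulation follows from 1.2(b). ∎

**Corollary 3.5.** *The cosets $f\mathcal H$ with $f$ an $\mathcal H$-maximal element partition $\mathcal L$, and every coset lies in one of them. They are therefore the maximal cosets of $\mathcal H$ under inclusion.*

*Proof.* Let $f$ be $\mathcal H$-maximal and let $f\sim g\sim g'$. Then $S_g\le S_f$ by 3.4, so $f\sim g'$ by 3.1. Thus $f\mathcal H$ is a class of the equivalence relation generated by $\sim$. Every class arises in this way, by the remark following 3.2. ∎

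**Proposition 3.6.** *Let $\mathcal K$ be admissible. Every maximal coset of $\mathcal H$ which meets $\mathcal K$ has the form $f\mathcal H$, with $f\in\mathcal K$ an $\mathcal H$-maximal element.*

*Proof.* Let $k\in\mathcal K$. By 1.6, write $k=xk_0$ with $x\in\mathcal K\cap N_{\mathcal L}(S)$ and $k_0\in\mathcal K_0$. Choose an $(\mathcal H\cap\mathcal K_0)$-maximal element $e\in k_0(\mathcal H\cap\mathcal K_0)$. Then $e\in\mathcal K_0$.

Suppose that $a\in N_S(S_e)$ and $a^e\in\mathcal HS$. Since also $a^e\in\mathcal K_0S$, we get $a^e\in(\mathcal H\cap\mathcal K_0)S$ from 2.5(b). Hence $a\in S_e$ by 3.3. A second application of 3.3 shows that $e$ is $\mathcal H$-maximal.

By 1.1(d) and 1.2(d), left multiplication by $x$ is a bijection of $\mathcal L$ which preserves $\sim$ and the inclusions among the groups $S_g$. So $f=xe\in\mathcal K$ is $\mathcal H$-maximal, and $f\sim k$. ∎

## Section 4: Products of partial subgroups

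**Theorem 4.1.** *Let $\mathcal H$ and $\mathcal K$ be admissible partial subgroups of a pre-locality of Sylow type.*

(a) *Every $g\in\mathcal H\mathcal K$ can be written as $g=hk$ with $h\in\mathcal H$, $k\in\mathcal K$ and $S_g=S_{(h,k)}$.*

(b) *$\mathcal H\mathcal K$ is a partial subgroup if and only if $\mathcal H\mathcal K=\mathcal K\mathcal H$. It is then admissible.*

(c) *If $\mathcal L$ is a discrete locality and one of $\mathcal H,\mathcal K$ is $S$-invariant, then $S\cap\mathcal H\mathcal K=(S\cap\mathcal H)(S\cap\mathcal K)$.*

*Proof.* (a) Write $g=h'k'$ with $h'\in\mathcal H$ and $k'\in\mathcal K$. By 1.6, $k'=k_0y$ with $k_0\in\mathcal K_0$ and $y\in\mathcal K\cap N_{\mathcal L}(S)$. Then $(h',k_0,y)\in\mathbf D$ by 1.2(d) and 1.3. Set $g_0=h'k_0$.

The maximal coset of $\mathcal K_0$ containing $g_0$ also contains $h'$. By 3.6 it equals $h\mathcal K_0$ for some $\mathcal K_0$-maximal $h\in\mathcal H$. Write $g_0=hk_1$ with $k_1\in\mathcal K_0$. Then $g=h(k_1y)$, and $S_g=S_{g_0}\le S_h$ by 3.4. This factorization is tight by 1.2(b).

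(b) The set of inverses of elements of $\mathcal H\mathcal K$ is $\mathcal K\mathcal H$, so the condition is necessary. Assume that it holds, and let $w\in\mathbf D$ be a word in $\mathcal H\mathcal K$. By (a) and 1.3 we may replace $w$ by a word $(h_1,k_1,\dots,h_n,k_n)\in\mathbf D$ with the same product.

An adjacent pair $(k,h)$ has its product in $\mathcal K\mathcal H=\mathcal H\mathcal K$. By (a) and 1.3 it may be replaced by a tight pair $(h',k')$. After finitely many such steps all letters from $\mathcal H$ precede those from $\mathcal K$. Hence $\Pi(w)\in\mathcal H\mathcal K$. Finally, $\mathcal H\mathcal K=\langle\mathcal H,\mathcal K\rangle$ is admissible.

(c) By inversion we may assume that $\mathcal K$ is $S$-invariant. Let $s=hk\in S$ be factored as in (a). Then $S_h=S$. The member $S_{h^{-1}}=S^h$ of $\Omega$ has the same dimension as $S$, and so equals $S$. Thus $h$ and $k$ lie in the torsion group $N_{\mathcal L}(S)$.

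Write $h=ab$, where $a$ and $b$ are the $p$-part and the $p'$-part of $h$. The maximality of $S$ gives $a\in S\cap\mathcal H$. As $h=sk^{-1}\in\mathcal KS$, we have $b\in\mathcal KS$. Its image in the $p$-group $S/(S\cap\mathcal K)$ is trivial, so $b\in\mathcal K$ by 1.4. Therefore $s=a(bk)$ with $bk\in S\cap\mathcal K$. The reverse inclusion is clear. ∎

**Theorem 4.2.** *Let $(\mathcal H_i)_{i\in I}$ be pairwise permuting admissible partial subgroups, with $I$ totally ordered. Then every element of $\langle\mathcal H_i\mid i\in I\rangle$ is the product of a tight word $(h_1,\dots,h_n)$ with $h_j\in\mathcal H_{i_j}$ and $i_1<\dots<i_n$.*

*Proof.* A directed union of partial subgroups is a partial subgroup. We may therefore take $I=\{1,\dots,n\}$ and use induction on $n$. Set $\mathcal J=\langle\mathcal H_1,\dots,\mathcal H_{n-1}\rangle$.

Let $(h,g)\in\mathbf D$ with $h\in\mathcal H_n$ and $g\in\mathcal J$. Replace $g$ by the tight word given by induction, and move the letter from $\mathcal H_n$ to the right as in the proof of 4.1(b). This shows that $\mathcal H_n\mathcal J\subseteq\mathcal J\mathcal H_n$, and inversion gives equality.

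By 4.1, each element of $\langle\mathcal J,\mathcal H_n\rangle=\mathcal J\mathcal H_n$ is the product of a tight pair. Substituting the inductively given tight word for its first letter completes the proof. ∎

## Section 5: The second isomorphism theorem

Fix $\mathcal N\trianglelefteq\mathcal L$ and set $T=S\cap\mathcal N$. Then $\mathcal N$ is $S$-invariant and $T\trianglelefteq S$. The homomorphism $\mathcal NS\to S/T$ of 1.4 shows that
$$Q^nT=QT\qquad\text{for all }n\in\mathcal N\text{ and }Q\le S_n.\tag{$\dagger$}$$
We first extend the quotient construction of [CG, Sections 4 and 5] to the present setting.

**Lemma 5.1.**

(a) *Let $f\in N_{\mathcal L}(T)$. If $n\in\mathcal N$ and $(n,f)\in\mathbf D$, then $nf=fn^f$ and $S_{(n,f)}\le S_{(f,n^f)}$. Moreover $\mathcal Nf=f\mathcal N$.*

(b) *If $f$ is $\mathcal N$-maximal, then $f\in N_{\mathcal L}(T)$ and $f^{-1}$ is $\mathcal N$-maximal.*

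*Proof.* (a) Set $Q=S_{(n,f)}$. By (†), $Q\le Q^nT\le S_f$. So $(f,f^{-1},n,f)\in\mathbf D$ via $Q$. This proves the first assertion, and $\mathcal Nf\subseteq f\mathcal N$. For the reverse inclusion, apply this to $f^{-1}$ and invert.

(b) If $T\not\le S_f$, then (S1) applied to $S_fT$ gives $a\in N_T(S_f)\setminus S_f$. As $a^f\in\mathcal N$, this contradicts 3.3. So $T\le S_f$.

Suppose that $T\not\le S_{f^{-1}}$, and choose $a\in N_T(S_{f^{-1}})\setminus S_{f^{-1}}$ in the same way. The element $b=a^{f^{-1}}\in\mathcal N$ normalizes $S_f$, and hence normalizes $S_f\cap\mathcal N=T$. By (S3) there is $z\in\langle S,b\rangle\subseteq N_{\mathcal L}(T)$ with $b^z\in S\cap\mathcal N=T$. Then $b\in T$, so $a\in S_{f^{-1}}$, a contradiction. Thus both $f$ and $f^{-1}$ conjugate $T$ into $T$, and $f\in N_{\mathcal L}(T)$.

Finally, let $e\in f^{-1}\mathcal N$. By (a), $e^{-1}=fn$ for some $n\in\mathcal N$, and $(f,n)$ is tight by 3.4. Hence (†) gives
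$$S_e=(S_{e^{-1}})^{fn}\le(S_{e^{-1}})^fT\le S_{f^{-1}}.$$
So $f^{-1}$ is $\mathcal N$-maximal. ∎

**Lemma 5.2.** *Let $u=(g_1,\dots,g_r)\in\mathbf D$, and let $v=(f_1,\dots,f_r)$ be a word of $\mathcal N$-maximal elements with $g_i\in f_i\mathcal N$. Then $v\in\mathbf D$ and $\Pi(u)\in\Pi(v)\mathcal N$.*

*Proof.* By 3.4 and 1.3, each $g_i$ may be replaced by a pair $(f_i,n_i)$ with $n_i\in\mathcal N$. By 5.1 and 1.3, the letters from $\mathcal N$ may then be moved to the right. We obtain a word $v\circ(n_1',\dots,n_r')\in\mathbf D$ with $n_i'\in\mathcal N$ and with product $\Pi(u)$. ∎

**Definition 5.3.** Let $\mathcal K$ be any partial group and let $\mathcal M\trianglelefteq\mathcal K$. We say that *$\mathcal K/\mathcal M$ exists* if the following two conditions hold.

1. The maximal cosets $k\mathcal M$ partition $\mathcal K$.
2. The set of these cosets has a partial group structure for which the natural map is a homomorphism taking the domain of the product onto the domain of the product.

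This structure is necessarily unique.

**Proposition 5.4.** *The quotient $\overline{\mathcal L}=\mathcal L/\mathcal N$ exists, and the natural map $\rho:g\mapsto\bar g$ has kernel $\mathcal N$. A word of $\mathcal N$-maximal elements lies in $\mathbf D$ if and only if its image lies in the domain $\overline{\mathbf D}$ of $\overline{\mathcal L}$. With the images $\overline\Delta$ and $\overline S$ of $\Delta$ and $S$, the quotient is a pre-locality of Sylow type.*

*Proof.* The maximal cosets partition $\mathcal L$ by 3.5, and inversion permutes them by 5.1. Let $\overline{\mathbf D}$ be the image of $\mathbf D$. By 5.2, $\Pi$ induces a well-defined map on $\overline{\mathbf D}$, and the assertion about words holds. Each partial group axiom follows by lifting a word of $\overline{\mathbf D}$ to $\mathbf D$. Elements of $S$ are $\mathcal N$-maximal, so the kernel is $\mathbf 1\mathcal N=\mathcal N$.

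Let $f$ be $\mathcal N$-maximal, and let $a,b\in S$ with $\bar a^{\bar f}=\bar b$. Then $afb^{-1}\in f\mathcal N$, so $(S_f)^{a^{-1}}=S_{afb^{-1}}\le S_f$ by 3.4. The same applies to $a^{-1}$ and $b^{-1}$, so $a\in N_S(S_f)$. Now $a^f\in b\mathcal N\subseteq\mathcal NS$, and 3.3 gives $a\in S_f$.

It follows that, for each word $w$ of $\mathcal N$-maximal elements, $S_w$ is the full preimage in $S$ of $\overline S_{\bar w}$. Every word in $\overline{\mathcal L}$ is the image of such a word. Also, a subgroup of $\overline S$ lies in $\overline\Delta$ exactly when its preimage in $S$ lies in $\Delta$. These observations give the pre-locality axioms, (S1) and (S2).

For (S3), let $\bar f$, $\overline Q$ and $\overline P$ be given, with $f$ an $\mathcal N$-maximal element. Let $Q$ be the preimage of $\overline Q$ in $S$, and let $P\le N_S(Q)$ be a finitely generated group mapping onto $\overline P$. Apply (S3) to $f,Q,P$, and then apply $\rho$. ∎

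For a discrete locality this is the quotient of [CG]. Indeed, inversion permutes our maximal cosets, so they are also the maximal sets of the form $\mathcal Ng$.

**Theorem 5.5 (Second Isomorphism Theorem).** *Let $\mathcal L$ be of Sylow type, let $\mathcal N\trianglelefteq\mathcal L$, and let $\mathcal K$ be admissible.*

(a) *$\mathcal K\rho$ is a partial subgroup of $\mathcal L/\mathcal N$. Its preimage is $\mathcal N\mathcal K=\mathcal K\mathcal N$, and this is an admissible partial subgroup.*

(b) *The quotients $\mathcal K/(\mathcal K\cap\mathcal N)$ and $\mathcal N\mathcal K/\mathcal N$ exist, and $\rho$ induces isomorphisms of partial groups*
$$\mathcal K/(\mathcal K\cap\mathcal N)\cong\mathcal K\rho\cong\mathcal N\mathcal K/\mathcal N .$$

(c) *If $\mathcal K\trianglelefteq\mathcal K^*$ and $\mathcal K^*$ is admissible, then $\mathcal N\mathcal K\trianglelefteq\mathcal N\mathcal K^*$.*

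*Proof.* Let $\Lambda$ be the set of $\mathcal N$-maximal elements lying in $\mathcal K$. By 3.5 and 3.6, $\mathcal K\rho=\Lambda\rho$, and the preimage of this set is
$$\mathcal K\mathcal N=\bigcup_{f\in\Lambda}f\mathcal N=\bigcup_{f\in\Lambda}\mathcal Nf\subseteq\mathcal N\mathcal K,$$
where we have used 5.1. Inversion gives $\mathcal K\mathcal N=\mathcal N\mathcal K$, so 4.1(b) applies.

By 5.4, a word in $\mathcal K\rho$ which lies in $\overline{\mathbf D}$ lifts to a word in $\Lambda$ which lies in $\mathbf D$. Hence $\mathcal K\rho$ is a partial subgroup, and $\rho$ maps the domain of $\mathcal K$ onto the domain of $\mathcal K\rho$. In particular (a) holds.

By 1.2(a), the fibres of $\rho$ on $\mathcal K$ are the sets $f\mathcal N\cap\mathcal K=f(\mathcal K\cap\mathcal N)$ with $f\in\Lambda$. Every coset of $\mathcal K\cap\mathcal N$ in $\mathcal K$ lies in a fibre, so the fibres are the maximal cosets. This gives the first quotient and the first isomorphism in (b). The same argument applied to $\mathcal N\mathcal K$ gives the second.

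For (c), let $y\in\mathcal N\mathcal K$ and $g\in\mathcal N\mathcal K^*$, with $y^g$ defined. Choose $\mathcal N$-maximal elements $k\in\mathcal K$ and $f\in\mathcal K^*$ with $\bar k=\bar y$ and $\bar f=\bar g$. By 5.1(b) and 5.4, $(f^{-1},k,f)\in\mathbf D$. So $(y^g)\rho=(k^f)\rho\in\mathcal K\rho$, and $y^g\in\mathcal N\mathcal K$ by (a). ∎

**Corollary 5.6.**

(a) *If $\mathcal K\trianglelefteq\mathcal L$ or $\mathcal K\trianglelefteq N_{\mathcal L}(T)$, then $\mathcal N\mathcal K\trianglelefteq\mathcal L$. Any family of partial normal subgroups generates a partial normal subgroup.*

(b) *If $\mathcal K$ is $S$-invariant and has a subnormal series of length $d$ in $\mathcal L$, then the same is true of $\mathcal N\mathcal K$.*

*Proof.* By 3.5 and 5.1, $\mathcal L=\mathcal NN_{\mathcal L}(T)$. So (a) follows from 5.5(c), with directed unions for infinite families. For (b), replace each term of the series by the intersection of its $S$-conjugates, and apply 5.5(c) to consecutive terms. ∎

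## Section 6: An application

Let $\mathcal A\trianglelefteq\mathcal B$ be $S$-invariant partial subgroups. By 1.2(d) and 1.3, any defined conjugate $a^{bs}$ with $a\in\mathcal A$, $b\in\mathcal B$ and $s\in S$ equals $(a^b)^s$. Thus $\mathcal A\trianglelefteq\mathcal BS$, and Section 5 applies within $\mathcal BS$. In particular $\mathcal B/\mathcal A$ exists, and it is trivial only if $\mathcal A=\mathcal B$.

**Lemma 6.1 (Zassenhaus Lemma).** *Let $\mathcal A\trianglelefteq\mathcal A^*$ and $\mathcal B\trianglelefteq\mathcal B^*$ be $S$-invariant partial subgroups, and set $\mathcal C=\mathcal A^*\cap\mathcal B^*$. Then the following quotients exist, and*
$$\mathcal A\mathcal C/\mathcal A(\mathcal A^*\cap\mathcal B)\cong\mathcal B\mathcal C/\mathcal B(\mathcal B^*\cap\mathcal A).$$

*Proof.* Set $\mathcal M=\mathcal A(\mathcal A^*\cap\mathcal B)$. By 5.5, applied in $\mathcal A^*S$, both $\mathcal M$ and $\mathcal A\mathcal C$ are $S$-invariant partial subgroups, and $\mathcal M\trianglelefteq\mathcal A\mathcal C=\mathcal M\mathcal C$. By 5.5(b), applied in $(\mathcal A\mathcal C)S$, we have $\mathcal A\mathcal C/\mathcal M\cong\mathcal C/(\mathcal C\cap\mathcal M)$.

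By 1.2(a), $\mathcal C\cap\mathcal M=(\mathcal A\cap\mathcal B^*)(\mathcal A^*\cap\mathcal B)$. This set is closed under inversion, so it is unchanged when the two pairs are interchanged. ∎

An *$S$-series* is a finite chain $\mathbf 1=\mathcal A_0\trianglelefteq\dots\trianglelefteq\mathcal A_m=\mathcal L$ of $S$-invariant partial subgroups.

**Theorem 6.2 (Jordan–Hölder Theorem).** *Any two $S$-series have refinements whose factors are isomorphic, up to order. In particular, two strictly increasing $S$-series which admit no proper refinement have the same length and the same factors, up to order and isomorphism.*

*Proof.* Given $(\mathcal A_i)$ and $(\mathcal B_j)$, insert the terms $\mathcal A_{i-1}(\mathcal A_i\cap\mathcal B_j)$ into the first series and $\mathcal B_{j-1}(\mathcal B_j\cap\mathcal A_i)$ into the second. The factors indexed by $(i,j)$ are isomorphic by 6.1. ∎

## Appendix A: Examples and counterexamples

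We begin with pre-localities of Sylow type that need be neither countable nor locally finite. The facts used about algebraic groups can be found in [Bo].

**Proposition A.1.** *Let $G$ be a linear algebraic group over an algebraically closed field of characteristic $0$, and let $S$ be a maximal unipotent subgroup. Let $\Delta$ be a non-empty set of subgroups of $S$ which contains every subgroup of $S$ containing a $G$-conjugate of a member of $\Delta$. Then the pre-locality $\mathcal L=\{g\in G\mid S\cap S^g\in\Delta\}$ of [CG, 2.2] is of Sylow type.*

*Proof.* The members of $\Omega$ are intersections of conjugates of $S$. Closed unipotent groups are connected in characteristic $0$, so $\mathcal L$ is finite-dimensional. Also $S$ is nilpotent. Apply 2.2 with $\mathcal U$ the set of unipotent elements of $\mathcal L$. Condition (1) is clear, and (2) follows from the maximality of $S$.

In (3) the group $R$ is closed and connected, and hence so is the group $X_0$ generated by its $X$-conjugates. Unipotent groups are nilpotent and $\mathcal U\cap N_X(R)=R$, so $R$ is a maximal unipotent subgroup of $X_0$. Let $A\le X$ be unipotent. Its closure is connected and solvable, and normalizes $X_0$. By Borel's fixed point theorem $A$ normalizes a Borel subgroup of $X_0$, whose unipotent radical is $R^x$ for some $x\in X_0$. Then $A^{x^{-1}}\subseteq\mathcal U\cap N_X(R)=R$. ∎

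The remaining examples use unions of two groups, a device also used in [He1, Section 2].

**Construction A.2.** Let $S=P_1\times P_2$ be an elementary abelian 2-group acting on groups $V_1$ and $V_2$, with $P_i$ acting trivially on $V_i$. Assume that $V_1\cap V_2$ is a common subgroup $A=C_{V_1}(S)=C_{V_2}(S)$. Set $G_i=V_i\rtimes S$, with $G_1\cap G_2=A\times S$. Let $\mathcal L=G_1\cup G_2$, and let $\mathbf D$ consist of the words lying in a single $G_i$. Let $\Delta$ consist of the subgroups of $S$ containing $P_1$ or $P_2$.

For $g=vs$ we have $S_g=C_S(v)$, and $g$ centralizes this group. Hence $P_i\le S_g$ if and only if $g\in G_i$. It follows that $(\mathcal L,\Delta,S)$ is a pre-locality, and it satisfies (S1). It is a finite locality if $S$ is finite and the $V_i$ are finite of odd order. A subset is a partial (normal) subgroup exactly when it meets each $G_i$ in a (normal) subgroup.

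**Example A.3 (Admissibility cannot be dropped).** Take $|P_i|=2$, $V_1=\langle a\rangle\times\langle v\rangle$ and $V_2=\langle a\rangle\times\langle u\rangle$, with $a,u,v$ of order 3. Let $S$ fix $a$, let $P_2$ invert $v$, and let $P_1$ invert $u$. Then $|\mathcal L|=60$.

Set $\mathcal N=\langle v\rangle$ and $\mathcal K=\langle av\rangle\cup\langle u\rangle$. Then $\mathcal N\trianglelefteq\mathcal L$ and $\mathcal K\trianglelefteq V_1\cup V_2\trianglelefteq\mathcal L$, and $\mathcal K$ is $P_1$-invariant. The set $\mathcal N\mathcal K=\mathcal K\mathcal N=V_1\cup\langle u\rangle$ contains $a$ and $u$ but not $au$, so it is not a partial subgroup. The image of $\mathcal K$ in $\mathcal L/\mathcal N\cong G_2$ is $\langle a\rangle\cup\langle u\rangle$, which is not a partial subgroup either.

**Example A.4 (Neither (S2) nor (S3) can be dropped).** Suppose that $V_1=XY$ is abelian, where $X$ and $Y$ are $S$-invariant subgroups with $(A\cap X)(A\cap Y)\ne A$. Take $|P_1|=2$ and $V_2=A\times\langle u\rangle$, with $u$ of order 3 inverted by $P_1$. Then $\mathcal M=X\cup(A\cap X)\langle u\rangle$ and $\mathcal N=Y$ are partial normal subgroups. Their product
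$$\mathcal M\mathcal N=V_1\cup(A\cap X)(A\cap Y)\langle u\rangle$$
contains $A$ and $u$ but not all of $Au$, so it is not a partial subgroup. Here are two instances.

(a) Let $V_1=\langle x,y,c\rangle$ be elementary abelian of order 8, and let $P_2$ have order 2 and act by $x\mapsto xc$, $y\mapsto yc$, $c\mapsto c$. Take $X=\langle x,c\rangle$ and $Y=\langle y,c\rangle$. Here $A=\langle xy,c\rangle$. The pre-locality is finite, and satisfies (S1) and (S2).

(b) Let $X$ be the group of eventually constant sequences in $\mathbb F_3$, and let $P_2$ be the group of sign changes in finitely many coordinates. Take $V_1=X\oplus\mathbb F_3$, with trivial action on the last summand, and $Y=\{(x,\lim x)\mid x\in X\}$. Then $A$ is the last summand, and it meets $X$ and $Y$ trivially.

In (b), let $g\in G_i$, $Q$ and $P$ be as in (S3). Then $P$ and $P^g$ are Sylow 2-subgroups of the finite group $\langle P,P^g\rangle\le V_iP$, and this group centralizes $Q^g=Q$. So (S1) and (S3) hold. This pre-locality also meets every requirement for a discrete locality except finite-dimensionality.

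**Example A.5 (Normality of $\mathcal N$ is needed in 5.6(b)).** Take $|P_i|=2$. Let $V_1=\langle h,k\rangle$ be extraspecial of order 27 and exponent 3, with $P_2$ inverting $h$ and $k$, and set $a=[h,k]$. Let $V_2=\langle u\rangle\rtimes\langle a\rangle$ be non-abelian of order 21, with $P_1$ inverting $u$ and fixing $a$.

Then $\langle h\rangle\trianglelefteq\langle h,a\rangle\cup V_2\trianglelefteq\mathcal L$, and likewise for $k$. So $\langle h\rangle$ and $\langle k\rangle$ are $S$-invariant and subnormal. Their join $V_1$ is not subnormal, since $V_1\cap G_2=\langle a\rangle$ is not subnormal in $G_2$. Thus Wielandt's join theorem, proved for regular localities in [He3], fails for general finite localities.

## References

[Bo] A. Borel, *Linear algebraic groups*, 2nd ed., Springer, 1991.

[CG] A. Chermak and A. Gonzalez, *Discrete localities I*, arXiv:1702.02595. Numbering refers to the version dated March 2022.

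[Ch1] A. Chermak, *Fusion systems and localities*, Acta Math. 211 (2013), 47–139.

[Ch2] A. Chermak, *Finite localities I*, arXiv:1505.07786.

[GH] V. Grazian and E. Henke, *Kernels of localities*, arXiv:2109.10962.

[He1] E. Henke, *Products of partial normal subgroups*, arXiv:1506.01459.

[He2] E. Henke, *Some products in fusion systems and localities*, arXiv:2107.00301.

[He3] E. Henke, *On Wielandt's Join Theorem for fusion systems and localities*, arXiv:2204.12849.

[Ne] M. H. A. Newman, *On theories with a combinatorial definition of "equivalence"*, Ann. of Math. 43 (1942), 223–243.

[VR] E. P. Vdovin and D. O. Revin, Problem 17.45 in *The Kourovka Notebook*, arXiv:1401.0300.
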